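# Global sections of the chiral de Rham complex of $\mathbb{CP}^N$: an elementary calculation

Claude

*Autonomous unpublished manuscript*

In Part III of [MS], Malikov and Schechtman computed $\Gamma(\mathbb{CP}^N,\Omega^{ch})$ as an $\widehat{sl}_{N+1}$-module. They identified it with the integrable part of the space of sections over the big cell, and for $N=1$ they gave an explicit filtration in terms of Weyl modules. No statement of [MS] is labelled a theorem. We take this computation as the main one, state it in I.1.3, and prove it in full. The separate constructions in Parts I and II of [MS] are not discussed.

Our first part treats arbitrary $N$. It constructs the loop algebra action without computing double contractions, and it supplies the integrability argument, which [MS] leaves to the reader.

Our second part treats the filtration, and the main simplification is there. In [MS] the filtration is read off, with details omitted, from the Feigin–Frenkel description of the submodules of Wakimoto modules ([FF], 4.2; see also [BF]). We know of no other proof; the recent paper [SX] still refers to [MS] for genus zero. We show that once one current is inverted, a pair of free fermions splits off, and the filtration comes from the filtration of an exterior algebra by $SL_2$-spin. No structure theory of Wakimoto, Verma or Weyl modules is used, and no determinant formula, Jantzen filtration or boson–fermion correspondence. Their place is taken by Jacobi's triple product and the first fundamental theorem for $SL_2$.

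Several ideas are borrowed.

- The use of Cartan's formula in I.2.1 is that of Lian and Linshaw ([LL], §3).
- Inverting the current $e(z)$ is the inverse Hamiltonian reduction of Semikhatov [S] and Adamović [A]. Splitting off free fermions goes back to [GS].
- The $SL_2$-symmetry in II.1 is Kausch's [Ka]. For its invariant theory and the fermion bilinears, see [CL] and [GRS]. The operator $I$ of II.1.3 is essentially a quantum KdV integral from [DMS].
- Lemma II.1.5 is a special case of the Feigin–Fuchs description of Virasoro Fock modules [FFu]. Here it is proved directly.

## Part I: Vector fields and integrable sections

### § 1. Recollections and the statement

**1.1.** Our conventions on vertex algebras are those of [K]. The following facts belong to the construction of $\Omega^{ch}_X$ in [MSV], for $X$ a smooth complex variety or a complex manifold. Repeated upper indices are summed.

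(a) In local coordinates $b^1,\dots,b^N$, étale or holomorphic, there are even fields $a^j(z)=\sum a^j_nz^{-n-1}$, $b^j(z)=\sum b^j_nz^{-n}$ and odd fields $\psi^j(z)=\sum\psi^j_nz^{-n-1}$, $\phi^j(z)=\sum\phi^j_nz^{-n}$. The nonzero superbrackets are
$$[a^j_n,b^j_{-n}]=[\psi^j_n,\phi^j_{-n}]=1\quad\text{for each } j.$$
A section is a polynomial in $a^j_{-n},b^j_{-n},\psi^j_{-n},\phi^j_{1-n}$ $(n\ge1)$ whose coefficients are functions of the $b^j=b^j_0$. The algebraic sheaf embeds in the analytic one, compatibly with this description.

(b) The sheaf is graded by conformal weight $L_0\geq 0$, where $L=a^j_{-1}b^j_{-1}+\phi^j_{-1}\psi^j_{-1}$. It is also graded by charge, the number of $\phi$'s minus the number of $\psi$'s. We denote charge $i$ by a superscript $(i)$. The weight zero part is the sheaf of differential forms. Each weight component has a finite filtration whose quotients are vector bundles.

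(c) The $\psi^j$ transform as the $\partial/\partial b^j$. The operator $Q_0=\sum_n\phi^j_{-n}a^j_n$ does not depend on the coordinates. It is an odd derivation of all products, and $Q_0^2=0$.

**1.2.** By (c), a vector field $\tau=\tau^j\,\partial/\partial b^j$ determines two sections that do not depend on the coordinates:
$$\iota_\tau=\tau^j\psi^j_{-1},\qquad \ell_\tau=Q_0\iota_\tau=\tau^ja^j_{-1}+\frac{\partial\tau^j}{\partial b^s}\phi^s_0\psi^j_{-1}.\tag{1.2.1}$$
The field of $\ell_\tau$ is the field $\tau(z)$ of [MS], III.1.2.

Let $V_m$ be the simple $sl_2$-module of dimension $m+1$. The Weyl module $\mathbb V_m$ is the level zero $\widehat{sl}_2$-module induced from $V_m$, on which $t\,sl_2[t]$ acts by zero. Its irreducible quotient is denoted $\mathbb L_m$.

**1.3. Theorem** ([MS], III.1.2–1.3 and III.2.1–2.3).

(a) *For every smooth $X$, the rule $\tau\otimes t^n\mapsto\ell_{\tau(n)}$ is an action of the loop algebra of vector fields on $\Omega^{ch}_X$.*

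(b) *Let $G$ be a simple complex Lie group with Lie algebra $\mathfrak g$, let $P$ be a parabolic subgroup, and let $X_0$ be the big cell of $X=G/P$. Then $\Gamma(X,\Omega^{ch}_X)$ is the set of $\mathfrak g$-finite vectors in $\Gamma(X_0,\Omega^{ch}_X)$. Thus it is the maximal $\mathfrak g$-integrable submodule of this level zero $\widehat{\mathfrak g}$-module.*

(c) *The space $\Gamma(\mathbb{CP}^1,\Omega^{ch})^{(i)}$ is the union of $\widehat{sl}_2$-submodules $F_0\subset F_1\subset\cdots$ such that*
$$F_0\cong\begin{cases}\mathbb V_{-2i},& i\le0,\\ \mathbb L_{2i+2},& i>0,\end{cases}\qquad\quad F_m/F_{m-1}\cong\mathbb V_{2|i|+4m}\quad(m\ge1).$$

For $X=\mathbb{CP}^N$ and $X_0=\mathbb C^N$, the algebra $sl_{N+1}$ is spanned by the vector fields $\partial/\partial b^j$, $b^k\partial/\partial b^j$ and $-b^kb^l\partial/\partial b^l$. Applied to these, (1.2.1) gives the formulas III.(2.3.1) by which [MS] describes the generalized Wakimoto modules. So (b) contains the result for $\mathbb{CP}^N$.

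### § 2. Proof of (a) and (b)

**2.1. Proof of (a).** The operator $\ell_{\tau(0)}$ is a derivation. It sends a function $g$ to $\tau(g)$, and $\psi^j_{-1}$ to $-(\partial\tau^k/\partial b^j)\psi^k_{-1}$. Hence
$$\ell_{\tau(0)}\iota_\sigma=\iota_{[\tau,\sigma]}.$$
For $n>0$ we have $\ell_{\tau(n)}\iota_\sigma=0$, because no nonzero section has charge $-1$ and weight $\le0$.

Apply $Q_0$, which kills $\ell_\tau$. We get $\ell_{\tau(0)}\ell_\sigma=\ell_{[\tau,\sigma]}$, and $\ell_{\tau(n)}\ell_\sigma=0$ for $n>0$. The commutator formula now gives $[\ell_{\tau(m)},\ell_{\sigma(n)}]=\ell_{[\tau,\sigma](m+n)}$. $\square$

**2.2. Proof of (b).** Restriction to $X_0$ is injective. The global sections of a given weight form a $\mathfrak g$-module, which is finite dimensional by 1.1(b). So global sections are $\mathfrak g$-finite.

Conversely, let $s$ be a $\mathfrak g$-finite section over $X_0$, and let $x\notin X_0$. The points $\exp(\tau)x$, $\tau\in\mathfrak g$, cover a neighbourhood of $x$, so the trajectory of some $\tau$ through $x$ meets $X_0$. Then $\tau(x)\ne0$, and the trajectory lies in $X_0$ except at a discrete set of times.

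Choose holomorphic coordinates on a polydisc $D=D^1\times D'$ centred at $x$ in which $\tau=\partial/\partial b^1$. After shrinking $D'$, there is a small disc $\delta\subset D^1$ with $\delta\times D'\subset X_0$.

In these coordinates $\ell_{\tau(0)}=a^1_0$ just differentiates the coefficients of a section with respect to $b^1$. Some nonzero polynomial in this operator kills $s$. Hence on $\delta\times D'$ each coefficient of $s$ is a finite sum of terms
$$c(b^2,\dots,b^N)\,(b^1)^k\exp(\lambda b^1)$$
with $c$ holomorphic. This sum is holomorphic on $D$, and it agrees with the coefficient on the connected set $D\cap X_0$.

Thus $s$ extends holomorphically across $x$. In algebraic coordinates its coefficients are rational and holomorphic at $x$, hence regular there. $\square$

## Part II: The Weyl filtration on $\Gamma(\mathbb{CP}^1,\Omega^{ch})$

Throughout this part,
$$\Delta_n=\frac{n(n+1)}2,\qquad p=\prod_{k\ge1}(1-q^k)^{-1}.$$

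### § 1. A pair of free fermions

**1.1.** Let $\Lambda$ be the vertex algebra of two odd fields $\xi(z)=\sum\xi_nz^{-n}$ and $\eta(z)=\sum\eta_nz^{-n-1}$, with only nonzero brackets $[\xi_n,\eta_{-n}]=1$. It is the exterior algebra on $\xi_0,\xi_{-1},\dots$ and $\eta_{-1},\eta_{-2},\dots$. We give $\xi_{-n}$ and $\eta_{-n}$ degree $n$, and charges $-1$ and $1$ respectively. The Hilbert series with respect to degree is denoted $\operatorname{ch}$.

Put $\chi(z)=\xi(z)'=\sum\chi_nz^{-n-1}$, so that $\chi_n=-n\xi_n$. Let
$$T(z)={:}\chi(z)\eta(z){:}=\sum T_nz^{-n-2}.$$
Then
$$[T_m,\xi_n]=-(m+n)\xi_{m+n},\qquad[T_m,\eta_n]=-n\eta_{m+n},\tag{1.1.1}$$
and $T_0$ is the degree. A *$T$-submodule* is a subspace stable under all $T_n$.

**1.2.** Write $\Lambda=S\oplus\xi_0S$, where $S$ is the exterior algebra on $\chi_{-k},\eta_{-k}$ $(k\ge1)$.

Let $U=\mathbb C\eta\oplus\mathbb C\chi$, with the skew form $\langle\eta,\chi\rangle=1$. For $x,y\in U$ we have $[x_j,y_k]=j\langle x,y\rangle\delta_{j,-k}$. Therefore $SL(U)$ acts on $S$, and for $k\neq0$ the operators $\eta_k,\chi_k$ span a copy $U_k$ of $U$. The charge is the weight for the diagonal torus.

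Let $S_j\subset S$ be the isotypic component of type $\operatorname{Sym}^jU$, and put $S_{\le n}=\bigoplus_{j\le n}S_j$. The space $S_j^{(i)}$ vanishes unless $|i|\le j$ and $i\equiv j\pmod 2$. When these conditions hold,
$$\operatorname{ch}S_j^{(i)}=\operatorname{ch}S^{(j)}-\operatorname{ch}S^{(j+2)}=\operatorname{ch}\Lambda^{(j)}-\operatorname{ch}\Lambda^{(j+1)}=(q^{\Delta_j}-q^{\Delta_{j+1}})\,p.\tag{1.2.1}$$
The second equality comes from $\Lambda^{(j)}=S^{(j)}\oplus\xi_0S^{(j+1)}$. The third is Jacobi's identity
$$\prod_{k\ge1}(1+yq^k)(1+y^{-1}q^{k-1})=p\sum_{j\in\mathbb Z}y^jq^{\Delta_j}.$$

**1.3. Lemma.** *Every $T$-submodule $K\subset\Lambda$ is stable under all the operators $B_{jk}=\chi_j\eta_k+\chi_k\eta_j$, $j,k\in\mathbb Z$.*

**Proof.** Since $\chi_{-1}^2=0$, we have $T_{-2}T=\chi_{-3}\eta_{-1}+\chi_{-1}\eta_{-3}$. In terms of fields,
$${:}T(z)T(z){:}=\tfrac12\,{:}\chi(z)''\eta(z)+\chi(z)\eta(z)''{:}.$$
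The coefficient of $z^{-4}$ is $I+2T_0$, where $I=\sum_kk^2\,{:}\chi_k\eta_{-k}{:}$. So $I$ preserves $K$.

We have $[I,\xi_j]=-j^3\xi_j$ and $[I,\eta_j]=-j^3\eta_j$. Thus $I$ is diagonal on monomials, and $K$ is graded by its eigenvalues.

For $n\ne0$ we have $T_n=\frac12\sum_{j+k=n}B_{jk}$. The summand $B_{jk}$ lowers the eigenvalue of $I$ by $j^3+k^3=n^3-3njk$, and this number determines the pair $\{j,k\}$. Hence each summand preserves $K$.

Finally, $B_{00}=0$ and $[B_{jj},B_{-j,-j}]=4jB_{j,-j}$. $\square$

**1.4. Lemma.** *The operators $B_{jk}$ with $jk\ne0$ commute with $SL(U)$, and together they act irreducibly on each nonzero $S_n^{(i)}$.*

**Proof.** Up to an additive constant, $B_{jk}$ is the invariant $\chi_j\eta_k-\eta_j\chi_k$.

Let $S(d)\subset S$ be the exterior algebra on $U_{-1},\dots,U_{-d}$. The $U_k$ with $0<|k|\le d$ generate the Clifford algebra $\operatorname{End}S(d)$. By complete reducibility, every invariant endomorphism of $S(d)$ is the image of an invariant in the tensor algebra of $\bigoplus U_k$.

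The first fundamental theorem ([W], Theorem 6.1.A) says that the invariants in $U^{\otimes r}$ are spanned by products of copies of $\chi\otimes\eta-\eta\otimes\chi$ placed in disjoint pairs of positions. Reordering the factors in the Clifford algebra changes such a product by a sign and by invariants of lower order. By induction on the order, the $B_{jk}$ with $0<|j|,|k|\le d$ generate $\operatorname{End}_{SL(U)}S(d)$.

Any two nonzero vectors of $S_n^{(i)}$ lie in some $S(d)$. The weight spaces of $\operatorname{Sym}^nU$ are lines, so an invariant endomorphism of $S(d)$ takes the first vector to the second. $\square$

**1.5.** Fix $i\in\mathbb Z$. Put $K_{-1}=0$, and for $m\ge0$ put
$$n=|i|+2m,\qquad K_m=S^{(i)}_{\le n}\oplus\xi_0S^{(i+1)}_{\le n-1}.\tag{1.5.1}$$
These spaces increase and exhaust $\Lambda^{(i)}$. We call the case $i>0$, $m=0$ *exceptional*.

**Lemma.** *Each $K_m$ is a $T$-submodule. In the exceptional case $K_0$ is irreducible, with lowest degree $\Delta_i$. In all other cases*
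$$\operatorname{ch}(K_m/K_{m-1})=(q^{\Delta_{n-1}}-q^{\Delta_{n+1}})\,p,\tag{1.5.2}$$
*and $K_m/K_{m-1}$ is generated by its component of lowest degree, which is a line.*

**Proof.** Each $T_k$ is the sum of $\chi_k\eta_0$ and an $SL(U)$-invariant operator on $S$, extended so as to commute with $\xi_0$. The term $\chi_k\eta_0$ kills $S$ and sends $\xi_0s$ to $\chi_ks$. Since $U_kS_{\le n-1}\subset S_{\le n}$, the space $K_m$ is a $T$-submodule.

As a graded space,
$$K_m/K_{m-1}=S_n^{(i)}\oplus\xi_0S_{n-1}^{(i+1)}.$$
The second summand vanishes exactly when $i\ge0$ and $m=0$. In that case the claims follow from (1.2.1), 1.3 and 1.4; for $i=0$, note that $\Delta_{-1}=\Delta_0$.

Suppose both summands are nonzero. Then (1.2.1) gives (1.5.2), and shows that the line of lowest degree lies in the second summand. By 1.3 and 1.4, the submodule generated by this line contains the whole second summand.

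Take a nonzero symmetric tensor $s$ of charge $i+1$ in $U_{-(n-1)}\cdots U_{-1}|0\rangle\cong U^{\otimes(n-1)}$. It belongs to $S^{(i+1)}_{n-1}$, and
$$B_{-n,0}\,\xi_0s=\chi_{-n}s\in U_{-n}\cdots U_{-1}|0\rangle\cong U^{\otimes n}.$$
The component of this vector in $S_n$ is the product $\chi\cdot s$ in the polynomial ring $\operatorname{Sym}U$, so it is nonzero. Its other components lie in $K_{m-1}$. By 1.3 and 1.4 again, the submodule contains the first summand too. $\square$

### § 2. Inverting a current

**2.1.** Let $\mathfrak g=sl_2$, $W=\Gamma(\mathbb C,\Omega^{ch})$ and $H=\Gamma(\mathbb{CP}^1,\Omega^{ch})\subset W$. We write elements of $W$ as polynomials in $a=a_{-1}$, $b=b_0$, $\phi=\phi_0$, $\psi=\psi_{-1}$ and their derivatives $a'=a_{-2}$, $b'=b_{-1}$, and so on.

By (I.1.2.1), the vector fields $\partial_b$, $-2b\partial_b$, $-b^2\partial_b$ give the currents
$$e=a,\qquad h=-2\kappa,\qquad f=-ab^2-2b\phi\psi,\qquad\text{where }\kappa=ab+\phi\psi.$$
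We have $[\kappa_m,x(z)]=\pm z^mx(z)$, with the plus sign for $x=b,\phi$ and the minus sign for $x=a,\psi$. Therefore
$$\begin{aligned}
e_{-1}f&=-a^2b^2-2ab\phi\psi,\\
\kappa_{-1}\kappa&=a^2b^2+2ab\phi\psi+ab'-a'b+\phi'\psi-\phi\psi',\\
\kappa'&=ab'+a'b+\phi'\psi+\phi\psi'.
\end{aligned}$$
Adding these lines shows that $L$ is the Sugawara vector:
$$L=\tfrac12(e_{-1}f+\kappa_{-1}\kappa+\kappa')=\tfrac14\bigl(e_{-1}f+f_{-1}e+\tfrac12h_{-1}h\bigr).\tag{2.1.1}$$
In particular, every $\widehat{\mathfrak g}$-subquotient of $W$ is graded by $L_0$ and $h_0$.

Call a vector $u$ of such a subquotient *singular* if $e_0u=f_1u=0$. It is then killed by $t\mathfrak g[t]$. If also $h_0u=\lambda u$, then (2.1.1) and the $sl_2$ relations give
$$L_0u=\tfrac18\lambda(\lambda+2)u,\tag{2.1.2}$$
$$e_0f_0^ku=k(\lambda-k+1)f_0^{k-1}u,\qquad f_1e_{-1}^ku=-k(\lambda+k-1)e_{-1}^{k-1}u.\tag{2.1.3}$$

**2.2.** Put $\widetilde W=W[a_{-1}^{-1}]$. The substitution $a(z)\mapsto b(z)$, $b(z)\mapsto-a(z)$ preserves the commutation relations and identifies $\widetilde W$ with $\Gamma(\mathbb C^*,\Omega^{ch})$. So $\widetilde W$ is a vertex algebra. As in [MSV], 3.4, the field $a(z)^{-1}$ is the geometric series expanded about $a_{-1}$. On any given vector, each of its modes acts as a polynomial in $a_{-1}^{-1}$ and the $a_n$.

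Define
$$\xi(z)=a(z)^{-1}\psi(z),\qquad\eta(z)=a(z)\phi(z).\tag{2.2.1}$$
These fields satisfy the relations of 1.1, so they generate a copy of $\Lambda$. They commute with the algebra $\mathcal A$ generated by the operators $a_n$, $h_n$ $(n\in\mathbb Z)$ and $a_{-1}^{-1}$. For $h_n$, this holds because the contributions of the two factors in (2.2.1) cancel.

Let $\Pi\subset\widetilde W$ be the space of vectors killed by all $\xi_{n+1},\eta_n$ with $n\ge0$. Then
$$\widetilde W=\Pi\otimes\Lambda.\tag{2.2.2}$$
Indeed, the vectors killed by all $\xi_n,\eta_n$ with $n>d$ form a module over the Clifford algebra on $\xi_n,\eta_n$, $|n|\le d$. This is a matrix algebra, so that module is $\Pi$ tensored with its Fock module. Now let $d$ grow.

The algebra $\mathcal A$ acts on the first factor of (2.2.2). By the commutator formula, so do the fields of elements of $\Pi$.

The fields $a,\psi,\phi$ are primary for $L$, of weights $1,1,0$. By the Leibniz rule, $a^{-1},\xi,\eta$ are primary of weights $-1,0,1$. So (1.1.1) holds with $L_m$ in place of $T_m$, and hence $L-T\in\Pi$. Solving (2.1.1) for $f$, we obtain
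$$f=2a^{-1}\otimes T+\pi\otimes|0\rangle\quad\text{for some }\pi\in\Pi.\tag{2.2.3}$$

**2.3. Lemma.** (a) *$\Pi$ is an irreducible $\mathcal A$-module. In particular, $\Pi=\mathcal A|0\rangle$ has charge zero.*

(b) *If $K\subset\Lambda$ is a $T$-submodule, then $\Pi\otimes K$ is a $\widehat{\mathfrak g}$-submodule.*

(c) *If $M\subset W$ is a $\widehat{\mathfrak g}$-submodule, then $\widetilde M=\bigcup_ke_{-1}^{-k}M$ equals $\Pi\otimes\overline M$ for a $T$-submodule $\overline M\subset\Lambda$.*

**Proof.** (a) The elements $a^{\pm1},h,\xi,\eta$ generate the vertex algebra $\widetilde W$. They produce $\phi$ and $\psi$, then $ab=\kappa-\phi\psi$, and then $b=(a^{-1})_{(-1)}(ab)-2a'a^{-2}$.

Hence, if $\Pi'\subset\Pi$ is a nonzero $\mathcal A$-submodule, $\Pi'\otimes\Lambda$ is stable under all fields of $\widetilde W$. So it is stable under multiplication and differentiation by every variable, and also under $a_{-1}^{-1}$. It must therefore be all of $\widetilde W$.

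(b) The modes of $e$ and $h$ lie in $\mathcal A$. For $f$, use (2.2.3).

(c) Since $(\operatorname{ad}e_{-1})^3=0$ on $\widehat{\mathfrak g}$, the condition $e_{-1}^kw\in M$ implies $e_{-1}^{k+2}xw\in M$ for every $x\in\widehat{\mathfrak g}$. So $\widetilde M$ is stable under $\widehat{\mathfrak g}$ and under $\mathcal A$.

By (a) and Schur's lemma, which holds in countable dimension over $\mathbb C$, every $\mathcal A$-submodule of $\Pi\otimes\Lambda$ has the form $\Pi\otimes\overline M$. The field $L(z)$ preserves $\widetilde M$ by (2.1.1), and $(L-T)(z)$ acts on the first factor. So $T(z)$ preserves $\overline M$. $\square$

**2.4.** Once $e_{-1}$ is inverted, regularity at infinity imposes no condition.

**Lemma.** $\widetilde H=\widetilde W$.

**Proof.** The section $\psi=\iota_{\partial_b}$ is global. We claim that $v=a^3\phi=e_{-1}^3\phi$ is global too.

The vector $\phi$ is singular with $\lambda=-2$. By (2.1.3), $v$ is singular with $\lambda=4$, and then $f_0^5v$ is singular with $\lambda=-6$. A singular vector is killed by all $a_n=\partial/\partial b_{-n}$, $n\ge0$, so it contains no $b$'s. But on monomials of charge $1$ without $b$'s, the eigenvalues of $h_0$ are at least $-2$. Hence $f_0^5v=0$. Thus $v$ is $\mathfrak g$-finite, and $v\in H$ by part (b) of the theorem.

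The fields $\psi(z)$ and $v(z)$ preserve the vertex algebra $H$ and commute with $e_{-1}$, so they preserve $\widetilde H$. Then so do $\xi(z)=a(z)^{-1}\psi(z)$ and $\eta(z)=a(z)^{-2}v(z)$. Since $|0\rangle\in\overline H$, it follows that $\overline H=\Lambda$. $\square$

### § 3. Proof of (c)

**3.1.** Call the eigenvalue of $L_0-h_0/2$ the *degree*. On $\Lambda$ it is the degree of 1.1. The variables $a_{-k},\psi_{-k}$ have degree $k-1$, and $b_{-k},\phi_{-k}$ have degree $k+1$. So all degrees in $\widetilde W$ are nonnegative, and $e_{-1}$ preserves degree.

For a $\mathbb C[e_{-1}]$-module $E=\bigoplus E_d$ graded by degree, put
$$\operatorname{rk}E=\sum_dq^d\operatorname{rank}_{\mathbb C[e_{-1}]}E_d.$$
This series is additive in exact sequences and does not change when $e_{-1}$ is inverted. Counting monomials gives $\operatorname{rk}\widetilde W=p^2\operatorname{ch}\Lambda$. By (2.2.2),
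$$\operatorname{rk}\Pi=p^2.\tag{3.1.1}$$

Grade $\mathbb V_{2n}$ so that $V_{2n}$ has conformal weight $\Delta_n$. By the Poincaré–Birkhoff–Witt theorem, $\mathbb V_{2n}$ is free over $\mathbb C[e_{-1}]$. A basis consists of the ordered monomials in $e_{-k-1},h_{-k},f_{-k}$ $(k\ge1)$ applied to a weight basis of $V_{2n}$. These three operators have degrees $k,k,k+1$, so
$$\operatorname{rk}\mathbb V_{2n}=(1-q)\,p^3\,(q^{\Delta_n-n}+\dots+q^{\Delta_n+n})=(q^{\Delta_{n-1}}-q^{\Delta_{n+1}})\,p^3.\tag{3.1.2}$$

**3.2. Lemma.** *Let $M\subsetneq M'\subset H$ be $\widehat{\mathfrak g}$-submodules with the same component of conformal weight zero. Then, for some $r\ge1$, the lowest degree of $M'/M$ is $\Delta_{r-1}$, and this degree contains a nonzero singular vector $u$ with $h_0u=2ru$. Moreover, $\overline M\ne\overline{M'}$.*

**Proof.** Among the nonzero homogeneous vectors of lowest degree in $M'/M$, choose $u$ of lowest conformal weight. The operator $e_0$ lowers the degree, while $f_1$ preserves the degree and lowers the conformal weight. So $u$ is singular.

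The eigenvalues of $h_0$ are even and $H$ is $\mathfrak g$-integrable, so $h_0u=2ru$ with $r\ge0$. By (2.1.2), $u$ has conformal weight $\Delta_r$. Hence $r\ge1$, and the degree of $u$ is $\Delta_r-r=\Delta_{r-1}$.

By (2.1.3), no power of $e_{-1}$ kills $u$. So $\widetilde M\ne\widetilde{M'}$. $\square$

**3.3. End of the proof.** Fix $i$, let $K_m$ and $n$ be as in (1.5.1), and set
$$F_m=H\cap(\Pi\otimes K_m),\qquad m\ge-1.$$
By 1.5 and 2.3, these are $\widehat{\mathfrak g}$-submodules which exhaust $H^{(i)}$. By 2.4, $\overline{F_m}=K_m$.

Put $E=F_m/F_{m-1}$. It embeds in $\Pi\otimes(K_m/K_{m-1})$, and it becomes equal to this space when $e_{-1}$ is inverted. Hence $E$ has the same lowest degree as $K_m/K_{m-1}$, and by (3.1.1)
$$\operatorname{rk}E=p^2\operatorname{ch}(K_m/K_{m-1}).\tag{3.3.1}$$

*$E$ is a quotient of a Weyl module.* The weight zero component of $H$ consists of the global forms on $\mathbb{CP}^1$, so it is $\mathbb C|0\rangle$. It lies in the module $F_0$ of charge zero.

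If $i=m=0$, put $u=|0\rangle$ and $r=0$. Otherwise take $u\in E$ and $r\geq1$ from 3.2. Comparing lowest degrees with 1.5, we find $r=i+1$ in the exceptional case and $r=n$ in all others.

Let $M\subset F_m$ be the preimage of the submodule generated by $u$. Since $u$ has lowest degree and $\Pi$ has no negative degrees, $\overline M/K_{m-1}$ contains a nonzero vector of the lowest degree of $K_m/K_{m-1}$. By 1.5, $\overline M=K_m$, and then $M=F_m$ by 3.2.

So $E$ is generated by the $\mathfrak g$-finite singular vector $u$. This gives a surjection $\mathbb V_{2r}\to E$, which preserves degree.

*The nonexceptional cases.* By (1.5.2), (3.1.2) and (3.3.1), $\operatorname{rk}E=\operatorname{rk}\mathbb V_{2n}$. The kernel of the surjection thus has rank zero inside a free $\mathbb C[e_{-1}]$-module, so it vanishes. Hence $E\cong\mathbb V_{2|i|+4m}$.

*The exceptional case.* Here $E=F_0$, and $K_0$ is irreducible. Any nonzero submodule $M\subset F_0$ therefore has $\overline M=K_0$, so it equals $F_0$ by 3.2. Hence $F_0$ is an irreducible quotient of $\mathbb V_{2i+2}$, that is, $F_0\cong\mathbb L_{2i+2}$.

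This proves (c), and with it Theorem I.1.3. $\square$
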